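\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ovQ}{\overline{\Q}}
\newcommand{\ovKv}{\overline{K}_v}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ch}{\hat h_f}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Krad}{K^{\mathrm{rad}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Preper}{Preper}

\begin{document}

\title[Preperiodic points in radical extensions]
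{On preperiodic points of polynomials in radical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P30, 11G50, 11R20}

\begin{abstract}
Let $f$ be a polynomial of degree at least $2$ over a number field $K$
which is not conjugate to a monic polynomial with algebraic integer
coefficients. We prove that $f$ has only finitely many preperiodic points
in $K^{\ab}(\Gamma)$, for every group $\Gamma\subseteq\ovQ^*$ of finite
rank. If $f$ has bad reduction above a prime larger than its degree, one
may even adjoin all roots of all elements of $K$. For a class containing
almost all integer polynomials of any degree $d\ge3$, we also obtain a gap
for the canonical height over these fields and over the division fields of
any semiabelian variety. For such polynomials this extends theorems of
Dvornicich and Zannier, of Looper, and of Ferraguti and Pagano beyond
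abelian extensions.
\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{Motivation}
Let $K$ be a number field and let $f\in K[X]$ have degree $d\ge2$. We
write $f^{(n)}$ for its $n$th iterate and
$$
\ch(x)=\lim_{n\to\infty}d^{-n}h\bigl(f^{(n)}(x)\bigr),\qquad x\in\ovQ,
$$
for its canonical height, where $h$ is the Weil height. The zeros of $\ch$
are the preperiodic points of $f$. A field $L\subseteq\ovQ$ has the
\emph{strong Bogomolov property} for $f$ if the set
$\{x\in L\mid \ch(x)<\varepsilon\}$ is finite for some $\varepsilon>0$.
We call $f$ \emph{special} if it is conjugate to $X^d$ or to $\pm T_d$,
where $T_d$ is the Chebyshev polynomial.

Dvornicich and Zannier~\cite[Theorem~2]{DZ} showed that a non-special
polynomial has only finitely many preperiodic points in the cyclotomic
closure of $K$. Looper~\cite[Theorem~1.5]{Loo} established the strong
Bogomolov property of the maximal abelian extension $K^{\ab}$ when $f$ has
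a place of bad reduction and a finite periodic critical point. Recently
Ferraguti and Pagano~\cite{FP} settled the case of $K^{\ab}$ for all
rational maps.

After roots of unity, the next numbers to adjoin are roots of other
elements of $K$. This leads to the fields $K^{\ab}(\Gamma)$, where
$\Gamma\subseteq\ovQ^*$ is a group of finite rank, such as the group of
all roots of all powers of $2$. For the Weil height, the small points of
$K(\Gamma)$ are the subject of a conjecture of R\'emond~\cite{Rem},
see~\cite{Am,CDPT} for partial results. We study the dynamical
counterpart.

\begin{question}
\label{q:main}
Let $f$ be non-special and let $\Gamma$ have finite rank. Does $f$ have
only finitely many preperiodic points in $K^{\ab}(\Gamma)$? Does this
field have the strong Bogomolov property for $f$?
\end{question}

The proofs over $K^{\ab}$, which go back to~\cite{AD,AZ}, need one
automorphism to satisfy a congruence at all places above a given prime.
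This fails for radicals. For instance, for an odd prime $\ell$ the Galois
group of $X^\ell-2$ over $\Q$ has no non-trivial conjugacy class with
fewer than $\ell-1$ elements.

We answer the first part of Question~\ref{q:main} for every polynomial
with a place of bad reduction, and the second part under an additional
local condition, which almost all integer polynomials of degree $d\ge3$
satisfy. For polynomials without a place of bad reduction we obtain only
a partial result.

\subsection{Notation, conventions and definitions}
Throughout, $v$ is a finite place of $K$ of residue characteristic $p$. We
fix embeddings $\ovQ\subseteq\ovKv\subseteq\Cv$, normalise the absolute
value by $|p|=1/p$, and view $\Gal(\ovKv/K_v)$ as a subgroup of
$\Gal(\ovQ/K)$. Conjugation of polynomials is by linear polynomials over
$\ovQ$. A \emph{disc} is a closed disc in $\Cv$ with radius in $|\Cv^*|$.
We also write:
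\begin{itemize}
\item[] $\UU$, $\UU_n$: the group of all roots of unity, and of the $n$th
ones;
\item[] $G_F$: the group $\Gal(\ovQ/F)$, for a number field $F$;
\item[] $\Krad$: the field generated over $K^{\ab}$ by all $y\in\ovQ$ with
$y^n\in K$ for some $n\ge1$;
\item[] $K^{(v)}$: the compositum of the finite Galois extensions of $K$
in which the ramification index of $v$ is coprime to $d!$;
\item[] $\Per(f)$, $\Preper(f)$: the sets of periodic and of preperiodic
points of $f$ in $\ovQ$;
\item[] $\cK$: the set of points of $\Cv$ with bounded orbit under $f$;
\item[] $\rho(D)$: the radius of a disc $D$.
\end{itemize}
An abelian group $\Gamma$ has \emph{finite rank} if $\Gamma\otimes\Q$ is
finite dimensional. A \emph{Lie extension} is a Galois extension whose
group is an $\ell$-adic Lie group for some prime $\ell$.

\begin{definition}[Bad reduction and its type]
\label{def:type}
We say that $f$ has \emph{bad reduction} at $v$ if it is not conjugate to
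a monic polynomial with coefficients of absolute value at most $1$. In
this case let $D_0$ be the smallest disc containing $\cK$. The preimage of
$D_0$ under $f^{(n)}$ is a finite union of disjoint discs, the \emph{discs
of level $n$}. For such a disc $D$, let $\delta(D)$ be the degree of
$f^{(n)}\colon D\to D_0$. We say that $f$ is of \emph{bounded type} at $v$
if $\delta$ is bounded on the discs of all levels, and of \emph{unbounded
type} otherwise.
\end{definition}

Thus, for us, bad reduction means the absence of potentially good
reduction. A monic polynomial with $f(0)=0$ has bad reduction at $v$
exactly when one of its coefficients is not $v$-integral, see
Section~\ref{sec:discs}. Hence $f$ has a place of bad reduction unless it
is conjugate to a monic polynomial with algebraic integer coefficients.

\subsection{Main results}
We begin with preperiodic points.

\begin{theorem}
\label{thm:preper}
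Let $f\in K[X]$ have degree $d\ge2$ and bad reduction at $v$.
\begin{itemize}
\item[(i)] For every group $\Gamma\subseteq\ovQ^*$ of finite rank, the set
$\Preper(f)\cap K^{\ab}(\Gamma)$ is finite.
\item[(ii)] If $p>d$, or if $f$ is of bounded type at $v$, then
$\Preper(f)\cap\Krad$ is finite.
\end{itemize}
\end{theorem}

For example, only finitely many preperiodic points of $X^2+1/3$ are
rational expressions in complex roots, of any orders, of rational numbers.

For the unbounded type we can treat all points of small height, over much
larger fields.

\begin{theorem}
\label{thm:gap}
Let $f\in K[X]$ be of unbounded type at $v$, and let $L_1,\ldots,L_t$ be
Lie extensions of $K$, possibly for different primes. Then
$$
L=K^{(v)}K^{\ab}L_1\cdots L_t
$$
has the strong Bogomolov property for $f$.
\end{theorem}

\begin{corollary}
\label{cor:division}
Let $f\in K[X]$ be of unbounded type at $v$. Let $\GG$ be a semiabelian
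variety over $K$ and let $\Gamma\subseteq\GG(\ovQ)$ be a group of finite
rank. Then $K^{\ab}(\Gamma)$ has the strong Bogomolov property for $f$.
If $p>d$, then so does $\Krad(\Gamma)$.
\end{corollary}

In particular, $\Gamma$ may be the full torsion group of any abelian
variety. By Lemma~\ref{lem:examples} below, the hypothesis holds for all
polynomials in Looper's theorem. It also holds whenever $f$ has
$v$-integral coefficients and its reduction has degree strictly between
$1$ and $d$. So both conclusions of Corollary~\ref{cor:division} apply to
$a_dX^d+\cdots+a_0\in\Z[X]$, $d\ge3$, as soon as some prime $p>d$ divides
$a_d$ but not $a_{d-1}$. Since $\sum_p p^{-1}(1-p^{-1})$ diverges, these
polynomials have natural density $1$.

Finally, we treat periodic points for one class of polynomials with good
reduction.

\begin{theorem}
\label{thm:frob}
Let $f\in K[X]$ be non-special, of degree $d\ge 2$ a power of $p$. Assume
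that some conjugate of $f$ has coefficients of absolute value at most $1$
and reduction of the form $aX^d+b$, $a\ne0$. Then $\Per(f)\cap\Krad$ is
finite.
\end{theorem}

\begin{corollary}
\label{cor:unicritical}
Let $p$ be a prime and let $c\in\Q^*$. If $p=2$, assume that $c\ne-2$ and
that $4c$ is not an odd integer. Then $X^p+c$ has only finitely many
periodic points in $\Q^{\mathrm{rad}}$.
\end{corollary}

The proofs rest on a local dichotomy. For the bounded type, all preperiodic
points lie in one finite extension of $K_v$, and Kummer theory reduces the
problem to~\cite{FP}. For the unbounded type, points of small height are
highly ramified at $v$. Looper~\cite[Corollary~3.2]{Loo} observed this in
the presence of a periodic critical point, and related results on points
of bounded ramification are in~\cite{PS,Pot}. We then find inertia
elements of prescribed large order with boundedly many conjugates, a device
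used for the Weil height in~\cite{Am,ADZ,Hab}. As in~\cite{FP}, we pair a
point with one of its conjugates and apply equidistribution twice, first
on $\PP^1\times\PP^1$ and then on a preperiodic curve. In place of the
congruences at a good prime used in~\cite{FP}, we conclude from the fact
that a polynomial of large degree cannot have a whole fibre in each of two
given disjoint discs.

\section{Preliminaries}

\subsection{Small points on curves and in abelian extensions}
We call a sequence in $\ovQ$ or in $\ovQ^2$ \emph{small} if its terms are
distinct and the canonical heights of their coordinates tend to $0$.

The first tool is the polynomial case of~\cite[Theorem~1.2]{FP}.

\begin{lemma}
\label{lem:FP}
If $f$ is not special, then $\Preper(f)\cap F^{\ab}$ is finite for every
number field $F\supseteq K$.
\end{lemma}

The second combines theorems of Ghioca, Nguyen and Ye and of Medvedev and
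Scanlon.

\begin{lemma}
\label{lem:curves}
Let $f$ be non-special. Let $Y\subseteq\mathbb{A}^2$ be an irreducible
curve over $\ovQ$ which dominates both factors and contains a small
sequence. Then there are $k\ge0$ and $g\in\ovQ[X]$, commuting with an
iterate of $f$, such that one of the identities
$$
f^{(k)}(z_2)=g\bigl(f^{(k)}(z_1)\bigr),\qquad
f^{(k)}(z_1)=g\bigl(f^{(k)}(z_2)\bigr)
$$
holds for all $(z_1,z_2)\in Y$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.1]{GNY}, the image of $Y$ under some
$(f^{(k)},f^{(k)})$ is periodic for $(f,f)$. By~\cite[Theorem~6.24]{MS},
this image is the graph, or the transposed graph, of a polynomial
commuting with an iterate of $f$.
\end{proof}

Special polynomials have no place of bad reduction, so both lemmas apply
whenever $f$ has bad reduction at $v$.

\subsection{Discs at a place of bad reduction}
\label{sec:discs}
We recall some standard facts, see~\cite{Ben}. Let $g\in\Cv[X]$ be
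non-constant, let $D$ be a disc, let $a\in D$, and write
$g(a+X)=\sum_k g_kX^k$. Then $g(D)$ is a disc of radius
$\max_{k\ge1}|g_k|\rho(D)^k$. The degree $\deg_Dg$ of
$g\colon D\to g(D)$ is the largest $k$ attaining this maximum. If
$D'\subseteq D$ is a disc, then taking $a\in D'$ we obtain
\begin{equation}
\label{eq:ratio}
\left(\frac{\rho(D')}{\rho(D)}\right)^{\deg_Dg}
\le\frac{\rho(g(D'))}{\rho(g(D))}
\le\left(\frac{\rho(D')}{\rho(D)}\right)^{\deg_{D'}g}.
\end{equation}
The preimage of a disc under $g$ is the disjoint union of the finitely
many maximal discs which it contains, and each of them is mapped onto the
given disc.

\begin{lemma}
\label{lem:examples}
In each of the following cases, $f$ is of unbounded type at $v$:
\begin{itemize}
\item[(i)] $f$ has bad reduction at $v$ and a finite periodic critical
point;
\item[(ii)] $f$ has $v$-integral coefficients and its reduction has degree
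$e$ with $2\le e<d$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the critical point lies in $\cK$, and the multiplicity of
$f^{(n)}$ at this point is unbounded.

In case (ii), $f$ maps the unit disc $U$ onto itself with degree $e$. So
$\cK$ contains $U$, as well as the $d-e$ roots of $f$ outside $U$. If $f$
did not have bad reduction, then $\cK$ would be a disc mapped onto itself,
containing $0$ and of some radius $r>1$. However, the image of such a disc
has radius at least $r^e>r$. Hence $f$ has bad reduction, and the disc $D$
of level $n$ containing $U$ has $\delta(D)\ge e^n$.
\end{proof}

Replacing $K$ by a finite extension only enlarges the fields in our
theorems. We may therefore conjugate $f$ so that it is monic and
$f(0)=0$. Let $\alpha$ be a root of $f$ of maximal absolute value and put
$R=|\alpha|$. If $R\le1$, then the coefficients of $f$ are $v$-integral.

Suppose that $R>1$. For $|z|>R$ we have $|f(z)|=|z|^d$, so the disc
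$D_0=\{|z|\le R\}$ contains both $\cK$ and $f^{-1}(D_0)$. It is the
smallest disc containing $\cK$, because $0,\alpha\in\cK$. Its image has
radius $R^d>R$. Thus $\cK$ is not a disc, and $f$ has bad reduction.

\emph{Until the end of Section~\ref{sec:rigid} we assume that $f$ is
monic, $f(0)=0$ and $R>1$.} The discs of level $1$ are proper subdiscs of
$D_0$, so their radii lie between $\theta_1R$ and $\theta_2R$ for some
$$
0<\theta_1\le\theta_2<1.
$$
Each of them contains a root of $f$, and $0$ and $\alpha$ lie in different
ones. Hence $f$ has degree at most $d-1$ on each of them, and
$\delta(D)\le(d-1)^n$ for $D$ of level $n$. We define $e_v$ by
$|K_v^*|=p^{\Z/e_v}$.

\begin{lemma}
\label{lem:radii}
Let $D$ be a disc of level $n$.
\begin{itemize}
\item[(i)] If $D'\subseteq D$ is a disc of level $n+1$, then
$$
\max\bigl\{\theta_1,\theta_1^{d/\delta(D')}\bigr\}
\le\frac{\rho(D')}{\rho(D)}\le\theta_2^{1/\delta(D)}.
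$$
\item[(ii)] There are two discs of level $n+1$ such that every point of
the first is at distance $\rho(D)$ from every point of the second.
Moreover, $\log_p\rho(D)\in e_v^{-1}\Z[1/d!]$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $f^{(n)}$ maps $D$ onto $D_0$. It maps $D'$ onto a disc of
level $1$, with degree at least $\max\{1,\delta(D')/d\}$. So (i) follows
from~\eqref{eq:ratio}.

For (ii), choose $y_1,y_2\in D$ with $f^{(n)}(y_1)=0$ and
$f^{(n)}(y_2)=\alpha$. By~\eqref{eq:ratio}, the image of a proper subdisc
of $D$ has radius less than $R$, and so $|y_1-y_2|=\rho(D)$. Both points
lie in $\cK$. By (i), the discs of level $n+1$ containing them have the
required property. Finally, $K_v(y_1,y_2)$ is reached from $K_v$ by a
tower of extensions of degree at most $d$, so its ramification index
divides a power of $d!$.
\end{proof}

\subsection{Equidistribution}
Let $D$ be a disc of level $n$. Choose a point $a_j$ in each disc of level
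$n+1$ inside $D$, and let $r<\rho(D)$ be the largest radius of these
discs. Take a continuous function $\varphi\colon[0,\infty]\to[0,1]$ which
equals $1$ on $[0,r]$ and $0$ on $[\rho(D),\infty]$, and put
$$
\psi_D(z)=\max_j\varphi(|z-a_j|).
$$
This function equals $1$ on $\cK\cap D$, vanishes outside $D$, and extends
continuously to the Berkovich projective line. We also put
$$
\psi(z_1,z_2)=\sum_{D\ne D'}\psi_D(z_1)\psi_{D'}(z_2),
$$
where $D$ and $D'$ run over the discs of level $1$. On $\cK\times\cK$,
this is the indicator function of the pairs whose coordinates lie in
different discs of level $1$.

For a number field $F\supseteq K$ and an algebraic point $P$, we write
$\langle\phi\rangle_{F,P}$ for the average of a function $\phi$ over the
$G_F$-orbit of $P$. A sequence is \emph{generic} in a variety if every
proper closed subset contains only finitely many of its terms.

\begin{lemma}
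\label{lem:equi}
Let $F\supseteq K$ be a number field.
\begin{itemize}
\item[(i)] If $(x_i)$ is a small sequence in $\ovQ$ and $D$ is a disc of
level $n$, then $\langle\psi_D\rangle_{F,x_i}\to\delta(D)/d^n$.
\item[(ii)] If $(P_i)$ is a small sequence which is generic in
$\mathbb{A}^2$, then $\langle\psi\rangle_{F,P_i}$ has a positive limit.
\item[(iii)] If $Y\subseteq\mathbb{A}^2$ is a geometrically irreducible
curve over $F$, then $\langle\psi\rangle_{F,P_i}$ converges for every
small sequence $(P_i)$ in $Y$, to a limit independent of the sequence.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be $\PP^1$, $\PP^1\times\PP^1$, or the closure of a curve $Y$
containing a small sequence. Then $V$ has canonical height $0$,
by~\cite[Theorem~1.10]{Zh}. Yuan's theorem~\cite[Theorem~3.1]{Yu} states
that the $G_F$-orbits of any generic small sequence in $V$ converge weakly
to one probability measure on the Berkovich space of $V$ over $\Cv$. This
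gives (iii), and the existence of limits independent of the sequence in
(i) and (ii).

To compute these two limits we may average over the zeros of $f^{(N)}$,
respectively over pairs of zeros, counted with multiplicity, and let
$N\to\infty$. Indeed, these sets are unions of Galois orbits of points of
height $0$. Also, every zero has multiplicity at most $(d-1)^N$, so the
share of any fixed proper closed subset tends to $0$. For $N\ge n$, a disc
$D$ of level $n$ contains $\delta(D)d^{N-n}$ zeros. This proves (i), and
shows that the limit in (ii) is
$\sum_{D\ne D'}\delta(D)\delta(D')/d^2>0$.
\end{proof}

\subsection{Local fields generated by small points}
The next two lemmas form the dichotomy described above. Fields of
definition of non-archimedean Julia sets have also been studied by
Trucco~\cite{Tru}.

\begin{lemma}
\label{lem:bounded}
If $f$ is of bounded type at $v$, then $\cK$ is contained in a finite
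extension of $K_v$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an upper bound for $\delta$, put $\kappa=|d!|$, and fix
$n_0$ such that
$$
\theta_2^{n_0/\Delta}<\kappa\theta_1.
$$
Let $E_1$ be the field generated over $K_v$ by the zeros of $f'$ and of
$f^{(n_0)}$. Let $E$ be the compositum of the finitely many extensions of
$E_1$ of degree at most $\Delta$. Denote by $Z$ the set of all zeros of
all iterates of $f$. Every disc of level $n$ meets $Z$ and, by
Lemma~\ref{lem:radii}~(i), has radius at most $\theta_2^{n/\Delta}R$.
So $Z$ is dense in $\cK$, and it suffices to show that $Z\subseteq E$.

Let $y\in Z$ with $f'(y)\ne0$, and let $c$ be a zero of $f'$ nearest to
$y$. We claim that
\begin{equation}
\label{eq:approx}
|y-y'|<\kappa|y-c|\qquad\text{for some }y'\in E.
\end{equation}
If $c\notin D_0$, then $|y-c|>R$, and we take for $y'$ a zero of
$f^{(n_0)}$ in the disc of level $n_0$ containing $y$. If $c\in D_0$, let
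$D$ be the disc of largest level, say $n$, which contains both $y$ and
$c$. Then $|y-c|>\theta_1\rho(D)$ by Lemma~\ref{lem:radii}~(i). Take a
zero $y'$ of $f^{(n+n_0)}$ in the disc of level $n+n_0$ containing $y$. We
have
$$
|y-y'|\le\theta_2^{n_0/\Delta}\rho(D)<\kappa|y-c|.
$$
Both $c$ and $f^{(n)}(y')$ belong to $E_1$. Hence the conjugates of $y'$
over $E_1$ lie in $D$ and have the same image under $f^{(n)}$. There are
at most $\delta(D)\le\Delta$ of them, so $y'\in E$, which
proves~\eqref{eq:approx}.

By the choice of $c$ we have
$f'(y+X)=f'(y)\bigl(1+\sum_{k=1}^{d-1}b_kX^k\bigr)$ with
$|b_k|\le|y-c|^{-k}$. Therefore, for $0<|u|<\kappa|y-c|$,
\begin{equation}
\label{eq:rolle}
f(y+u)-f(y)=f'(y)u\left(1+\sum_{k=1}^{d-1}\frac{b_ku^k}{k+1}\right)\ne0.
\end{equation}

Now let $y\in Z$ be such that $f(y)\in E$. If $f'(y)=0$, then $y\in E$.
Otherwise, every $\sigma\in\Gal(\ovKv/E)$ satisfies $f(\sigma y)=f(y)$
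and, by~\eqref{eq:approx}, $|\sigma y-y|<\kappa|y-c|$. So $\sigma y=y$
by~\eqref{eq:rolle}, and again $y\in E$. Starting from $0\in E$, we obtain
$Z\subseteq E$ by induction.
\end{proof}

\begin{lemma}
\label{lem:unbounded}
Let $f$ be of unbounded type at $v$ and let $(x_i)$ be a small sequence in
$\ovQ$. Let $e_i$ be the ramification index of $v$ in the Galois closure
of $K(x_i)/K$, and let $e_i'$ be the largest divisor of $e_i$ which
divides a power of $d!$. Then $e_i'\to\infty$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Choose a disc $D'$ with $\delta(D')$ large, and let
$D\supseteq D'$ be the disc of the preceding level. By
Lemma~\ref{lem:radii} we can arrange that
$$
\eta=\log_p\rho(D)-\log_p\rho(D')
$$
satisfies $0<\eta<\varepsilon$, and we have $\eta\in e_v^{-1}\Z[1/d!]$.

Lemma~\ref{lem:radii}~(ii), applied to $D$ and $D'$, gives four discs. For
large $i$, each of them contains a conjugate of $x_i$ over $K$, by
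Lemma~\ref{lem:equi}~(i). Thus $\rho(D)$ and $\rho(D')$ are distances
between conjugates of $x_i$, and $\eta\in(e_ve_i)^{-1}\Z$. It follows that
$\eta\in(e_ve_i')^{-1}\Z$, and hence $e_i'>1/(e_v\varepsilon)$.
\end{proof}

\subsection{Orbits of small points under local automorphisms}
\label{sec:rigid}
The following bound is the main step in the proof of
Theorem~\ref{thm:gap}. It holds for both types of bad reduction.

\begin{prop}
\label{prop:rigid}
There is a constant $m_0$, depending only on $f$ and $v$, with the
following property. Let $m\ge1$, let $F\supseteq K$ be a number field, let
$(x_i)$ be a small sequence in $\ovQ$, and let
$\tau_i\in\Gal(\ovKv/K_v)$ tend to the identity. Assume that for every
$i$:
\begin{itemize}
\item[(a)] the orbit of $x_i$ under $\tau_i$ has exactly $m$ elements;
\item[(b)] $\sigma\tau_ix_i=\tau_i\sigma x_i$ for all $\sigma\in G_F$.
\end{itemize}
Then $m\le m_0$.
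\end{prop}

\begin{proof}
We are free to enlarge $F$ and to pass to subsequences. Since
$\tau_i\to1$, we may thus assume that all $\tau_i$ fix any given finite
set of algebraic numbers.

\smallskip
\emph{Step 1: a curve.}
Put $P_i=(x_i,\tau_ix_i)$. The isometry $\tau_i$ fixes the roots of $f$,
so it preserves the set of algebraic points of each disc of level $1$. By
(b), we have $\sigma P_i=(\sigma x_i,\tau_i\sigma x_i)$ for
$\sigma\in G_F$, and therefore
\begin{equation}
\label{eq:vanish}
\psi(\sigma P_i)=0,\qquad\sigma\in G_F.
\end{equation}
By Lemma~\ref{lem:equi}~(ii), the small sequence $(P_i)$ has no generic
subsequence. As there are only countably many curves over $\ovQ$, it is
not Zariski dense. So we may assume that it lies on a geometrically
irreducible curve $Y\subseteq\mathbb{A}^2$ defined over $F$. This curve
dominates both factors, because the $x_i$ are distinct and $\tau_ix_i$ is
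a conjugate of $x_i$.

Take $k$ and $g$ as in Lemma~\ref{lem:curves} and put $y_i=f^{(k)}(x_i)$.
Then $g(y_i)=\tau_i^{\pm1}y_i$, with a fixed sign. Since $\tau_i$ fixes
the coefficients of $g$, condition (a) gives
$g^{(m)}(y_i)=\tau_i^{\pm m}y_i=y_i$. There are infinitely many distinct
$y_i$, so $g^{(m)}=X$. In particular $g$ is linear. As it commutes with an
iterate of $f$, we see that for $(z_1,z_2)\in Y(\ovQ)$,
\begin{equation}
\label{eq:preper}
z_1\in\Preper(f)\quad\Longleftrightarrow\quad z_2\in\Preper(f).
\end{equation}
Moreover, the non-constant polynomial
$\prod_{j=0}^{m-1}g^{(j)}\circ f^{(k)}$ is a solution $H$ of
\begin{equation}
\label{eq:H}
H(z_1)=H(z_2)\qquad\text{for all }(z_1,z_2)\in Y.
\end{equation}

Let $H\in\ovQ[X]$ be a non-constant solution of~\eqref{eq:H} of minimal
degree $M$. We may assume that $H\in F[X]$ and that the $\tau_i$ fix its
coefficients. Then $\tau_iH(x_i)=H(\tau_ix_i)=H(x_i)$. So $H$ is constant
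on the orbit of $x_i$ under $\tau_i$, and $m\le M$. It remains to bound
$M$.

\smallskip
\emph{Step 2: the fibres of $H$ are connected by $Y$.}
Join two points $z,z'$ of a fibre of $H$ by an edge if $(z,z')$ or
$(z',z)$ lies on $Y$. We claim that the resulting graph is connected.

Let $\xi$ be transcendental over $\ovQ$, and consider first the set
$\Omega$ of the $M$ roots of $H(X)-H(\xi)$. The Galois group of this
polynomial over $\ovQ(H(\xi))$ acts transitively on $\Omega$ and preserves
the edges. Let $B\subseteq\Omega$ be the connected component of $\xi$. The
coefficients of
$$
\prod_{\omega\in B}(X-\omega)
$$
are fixed by the stabiliser of $\xi$ and are integral over $\ovQ[\xi]$, so
they are polynomials in $\xi$. Their degrees are at most $\#B$, since
$H(\omega)=H(\xi)$ forces $\omega$ and $\xi$ to have the same valuation at
every pole of $\xi$. As $\xi$ is transcendental, one of these
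coefficients, say $H_1(\xi)$, is non-constant.

An automorphism which sends $\xi$ to $\omega\in B$ preserves $B$, and so
$H_1(\omega)=H_1(\xi)$ for all $\omega\in B$. The curve $Y$ has a generic
point of the form $(\xi,\omega)$, and then $\omega\in B$
by~\eqref{eq:H}. Hence $H_1$ satisfies~\eqref{eq:H}. By minimality,
$M\le\deg H_1\le\#B$, that is, $B=\Omega$.

For any $z\in\ovQ$, the specialisation $\xi\mapsto z$ extends to the
integral extension $\ovQ[\Omega]$ of $\ovQ[\xi]$. It maps $\Omega$ onto
the fibre of $H$ through $z$, and points of $Y$ to points of $Y$. The
claim follows.

\smallskip
\emph{Step 3: every disc of level $1$ contains a whole fibre of $H$.}
By~\eqref{eq:vanish} and Lemma~\ref{lem:equi}~(iii), for every
$\varepsilon>0$ there are only finitely many points $P\in Y$ with
preperiodic coordinates and $\langle\psi\rangle_{F,P}\ge\varepsilon$.

Let $(z_j)$ be a sequence of distinct preperiodic points and let
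$\Omega_j$ be the fibre of $H$ through $z_j$. By Step~2
and~\eqref{eq:preper}, all points of $\Omega_j$ are preperiodic, so all
their conjugates over $F$ lie in $\cK$. The set $Y\cap\Omega_j^2$ has at
most $M^2$ points, and a given point belongs to it for only finitely many
$j$. Hence, for all $\sigma\in G_F$ outside a set of Haar measure $o(1)$
as $j\to\infty$, no edge of the fibre $\sigma\Omega_j$ joins two different
discs of level $1$. By Step~2, such a fibre lies in a single disc of level
$1$.

On the other hand, let $D$ be any disc of level $1$. By
Lemma~\ref{lem:equi}~(i), the measure of the set of $\sigma\in G_F$ with
$\sigma z_j\in D$ tends to $\delta(D)/d>0$. Thus $\sigma\Omega_j\subseteq D$
for some $j$ and $\sigma$.

\smallskip
\emph{Step 4: the bound.}
We apply Step~3 to the discs containing $0$ and $\alpha$. This gives
$c,c'\in\ovQ$ such that the roots $u_1,\ldots,u_M$ of $H(\alpha X)-c$ and
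the roots $u_1',\ldots,u_M'$ of $H(\alpha X)-c'$, listed with
multiplicity, satisfy
$$
|u_j|\le\theta_2\qquad\text{and}\qquad|u_j'-1|\le\theta_2.
$$
The two polynomials differ only in their constant terms. By Newton's
identities, $\sum_jQ(u_j)=\sum_jQ(u_j')$ for every polynomial $Q$ of
degree less than $M$. We may assume that $M\ge2$. Put
$s=\lfloor M/2\rfloor$ and
$$
Q(X)=(1-X)^s\sum_{j=0}^{s-1}\binom{s-1+j}{j}X^j.
$$
Then $\deg Q<M$, and in $\Z[X]$ we have $X^s\mid 1-Q$ and
$(1-X)^s\mid Q$. Consequently
$$
\frac1M\le|M|=
\left|\sum_{j=1}^M\bigl(1-Q(u_j)\bigr)+\sum_{j=1}^MQ(u_j')\right|
\le\theta_2^{\lfloor M/2\rfloor}.
$$
Since $\theta_2<1$, this bounds $M$ in terms of $\theta_2$ alone.
\end{proof}

\subsection{Radical extensions and powerful groups}
The next lemma adapts the classical argument which determines when a
binomial has abelian Galois group.

\begin{lemma}
\label{lem:kummer}
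Let $E$ be a finite extension of $K_v$ and let $n$ be the number of roots
of unity in $E$. Let $M\subseteq\Krad$ be a Galois extension of $K$ such
that the image of $\Gal(\ovKv/E)$ in $\Gal(M/K)$ is central. Then
$M\subseteq K(\UU_n)^{\ab}$.
\end{lemma}

\begin{proof}
The hypothesis also holds for $MK^{\ab}$, so we may assume that
$K^{\ab}\subseteq M$. By Kummer theory, $M$ is then generated over
$K^{\ab}$ by elements $y$ with $y^N\in K^*$ for some $N\ge1$. Fix such
$y$ and $N$, and let $o\mid N$ be the order of $y$ in $\ovQ^*/\UU K^*$.

Let $\sigma\in\Gal(\ovKv/E)$. Write $\sigma y=\zeta y$, and choose
$a\in\Z$ such that $\sigma$ acts on $\UU_N$ as the $(a+1)$th power. For
$\tau\in G_K$, write $\tau y=\xi y$ with $\xi\in\UU_N$. The relation
$\sigma\tau y=\tau\sigma y$ reads $\xi^a=\tau(\zeta)/\zeta$. Thus every
$\tau$ fixes $y^a/\zeta$, and $o\mid a$. This means that $\sigma$ fixes
$\UU_o$.

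As $\sigma$ was arbitrary, $\UU_o\subseteq E$ and $o\mid n$. Hence $y$ is
the product of a root of unity and an $n$th root of an element of $K$, and
so $y\in K(\UU_n)^{\ab}$.
\end{proof}

For powerful groups we refer to~\cite{DDMS}. We need the following
consequence of a theorem of H\'ethelyi and L\'evai~\cite{HL}, see
also~\cite{FA}.

\begin{lemma}
\label{lem:powerful}
Let $r$ be a prime and let $P$ be a powerful finite $r$-group generated by
$s$ elements. Then, for every $k\ge1$, at most $r^{ks}$ elements of $P$
have order dividing $r^k$.
\end{lemma}

\begin{proof}
By~\cite{FA,HL}, the number of these elements is $[P:P^{r^k}]$. The group
$P/P^{r^k}$ is powerful, so it is a product of $s$ cyclic
subgroups~\cite[Chapter~2]{DDMS}, and each of them has order at most
$r^k$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:gap} and Corollary~\ref{cor:division}}

\subsection{Proof of Theorem~\ref{thm:gap}}
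We normalise $f$ as in Section~\ref{sec:discs}. Put
$$
G=\Gal(L/K),\qquad N=\Gal(L/K^{(v)}),\qquad
\Lambda=\Gal(L_1\cdots L_t/K).
$$
The field $K^{(v)}$ contains every abelian extension of $K$ unramified at
$v$. So $N$ embeds in $I^{\ab}\times\Lambda$, where $I^{\ab}$ is the
inertia group of $v$ in $K^{\ab}/K$. In particular, the action of $G$ on
$N$ by conjugation factors through $\Lambda$.

By class field theory, $I^{\ab}$ is a quotient of the unit group of $K_v$.
Hence both $N$ and $\Lambda$ are closed subgroups of a finite product of
compact $\ell$-adic Lie groups, for various primes $\ell$. We use the
following facts from~\cite[Chapters~3 and~8]{DDMS}: a compact $\ell$-adic
Lie group has an open normal pro-$\ell$ subgroup of finite rank, and a
pro-$\ell$ group of finite rank has an open characteristic powerful
subgroup. They show that $\Lambda$ is topologically finitely generated.
They also show that $N$ has an open subgroup $\prod_\ell P_\ell$, where
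each $P_\ell$ is a finitely generated powerful pro-$\ell$ group, possibly
trivial, which is normal in $G$.

Assume that the theorem is false. Then $L$ contains a small sequence
$(x_i)$, whose terms we may take pairwise non-conjugate over $K$. Let
$G_i$ be the Galois group of the Galois closure of $K(x_i)/K$, a quotient
of $G$. By Lemma~\ref{lem:unbounded}, after passing to a subsequence there
is a prime $r\le d$ such that the $r$-part of the ramification index $e_i$
tends to infinity.

Let $S$ be a Sylow pro-$r$ subgroup of the inertia subgroup of
$\Gal(\ovKv/K_v)$. The order of its image in $G_i$ tends to infinity.
Since $r\mid d!$, the group $S$ acts trivially on $K^{(v)}$. So it maps
into $N$, and an open subgroup $S_0\subseteq S$ maps into $P_r$. The image
of $P_r$ in $G_i$ is a normal powerful $r$-subgroup with at most $s$
generators, where $s$ is independent of $i$. The order of the image of
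$S_0$ in $G_i$ tends to infinity as well. By Lemma~\ref{lem:powerful},
there are therefore $\gamma_i\in S_0$ whose images in $G_i$ have order
$r^{n_i}$ with $n_i\to\infty$.

Fix $k\ge1$ such that $m=r^k$ exceeds the constant $m_0$ of
Proposition~\ref{prop:rigid}, and for large $i$ put
$$
\tau_i=\gamma_i^{\,r^{n_i-k}}.
$$
Then $\tau_i\to1$, because $S$ is a pro-$r$ group. The image of $\tau_i$
in $G_i$ has order $m$. We replace $x_i$ by a conjugate which is moved by
$\tau_i^{m/r}$, so that condition (a) of Proposition~\ref{prop:rigid}
holds.

By Lemma~\ref{lem:powerful}, the image of $\tau_i$ has at most $r^{ks}$
conjugates in $G_i$. Thus the elements of $G$ which commute with $\tau_i$
in $G_i$ form the preimage of an open subgroup of $\Lambda$ of index at
most $r^{ks}$. Being finitely generated, $\Lambda$ has only finitely many
such subgroups. Let $F$ be the number field fixed by their intersection.
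Then condition (b) holds for all $i$, and Proposition~\ref{prop:rigid}
gives $m\le m_0$. This contradiction proves the theorem.

\subsection{Proof of Corollary~\ref{cor:division}}
Enlarging $K$, we may assume the following:
\begin{itemize}
\item the toric part of $\GG$ is split, and its abelian quotient has
semistable reduction at $v$;
\item $\UU_p$ and the $p$-torsion points of $\GG$ are rational over $K$;
\item every element of $\Gamma$ has a positive multiple in a fixed
finitely generated group $\Gamma_0\subseteq\GG(K)$.
\end{itemize}
For a prime $\ell$, let $L_\ell$ be the field generated over $K$ by the
points $P\in\GG(\ovQ)$ with $\ell^nP\in\Gamma_0$ for some $n$. Then
$K(\Gamma)$ is contained in the compositum of the $L_\ell$. The group
$\Gal(L_\ell/K)$ is a closed subgroup of $T^s\rtimes\mathrm{GL}(T)$, where
$T$ is the $\ell$-adic Tate module of $\GG$ and $s$ is the number of
generators of $\Gamma_0$. So $L_\ell/K$ is a Lie extension.

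The inertia groups above $v$ in $L_\ell/K$ are pro-$\ell$ groups. For
$\ell\ne p$ this holds because inertia acts unipotently on $T$,
by~\cite[Expos\'e~IX]{SGA}. For $\ell=p$ the whole Galois group is
pro-$p$. Hence $L_\ell\subseteq K^{(v)}$ for $\ell>d$, and
$$
K^{\ab}(\Gamma)\subseteq K^{(v)}K^{\ab}\prod_{\ell\le d}L_\ell.
$$
The first assertion now follows from Theorem~\ref{thm:gap}.

Assume that $p>d$. For $a\in K^*$, let $K_{a,\ell}$ be the Lie extension
of $K$ generated by all roots of $a$ of $\ell$-power order. These fields
generate $\Krad$ over $K^{\ab}$. The above argument, for the
multiplicative group, shows that $K_{a,\ell}\subseteq K^{(v)}$ if
$\ell>d$. If $\ell\le d$, then $\ell\ne p$, so $K_{a,\ell}$ is unramified
at $v$ whenever $|a|=1$. Choosing a uniformiser $\pi\in K$ at $v$, we
conclude that
$$
\Krad(\Gamma)\subseteq
K^{(v)}K^{\ab}\prod_{\ell\le d}K_{\pi,\ell}L_\ell,
$$
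and Theorem~\ref{thm:gap} applies again.

\section{Proof of Theorem~\ref{thm:preper}}

If $f$ is of unbounded type at $v$, both parts follow from
Corollary~\ref{cor:division}, applied to the multiplicative group.

Let $f$ be of bounded type, normalised as in Section~\ref{sec:discs}.
Enlarging $K$, we may assume that $K^{\ab}(\Gamma)\subseteq\Krad$, so it
suffices to prove (ii). By Lemma~\ref{lem:bounded}, there is a finite
extension $E$ of $K_v$ containing $\Preper(f)$. Let $n$ be the number of
roots of unity in $E$.

Take $x\in\Preper(f)\cap\Krad$. The Galois closure $M$ of $K(x)/K$ is
contained in $\Krad$ and is generated by preperiodic points. So
$\Gal(\ovKv/E)$ acts trivially on $M$, and Lemma~\ref{lem:kummer} gives
$x\in K(\UU_n)^{\ab}$. Since $n$ does not depend on $x$, the result
follows from Lemma~\ref{lem:FP}.

\section{Proofs of Theorem~\ref{thm:frob} and
Corollary~\ref{cor:unicritical}}

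\subsection{Proof of Theorem~\ref{thm:frob}}
After enlarging $K$ we may assume that $f$ itself has reduction $aX^d+b$.
For every $N\ge1$, the reduction of $f^{(N)}(X)-X$ has degree $d^N$ and
derivative $-1$. So the periodic points of $f$ are integral and unramified
over $K_v$, and distinct periodic points have distinct reductions.

Let $k_v$ be the residue field of $K_v$, and choose $j_0\ge1$ such that
$d^{j_0}$ is a power of $\#k_v$. The reduction of $f^{(j_0)}$ is the
composite of $X^{d^{j_0}}$ and a linear polynomial over $k_v$. These two
maps commute and the second has finite order. Hence some iterate $f^{(j)}$
has reduction $X^q$, where $q$ is a power of $\#k_v$.

Let $E$ be the unramified extension of $K_v$ with residue field of order
$q$. Its Frobenius automorphism agrees with $f^{(j)}$ on $\Per(f)$,
because both preserve this set and they agree after reduction. As
$f^{(j)}$ commutes with $G_K$, the image of $\Gal(\ovKv/E)$ in
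$\Gal(K(\Per(f))/K)$ is central. Lemma~\ref{lem:kummer}, applied to
$K(\Per(f))\cap\Krad$, shows that
$$
\Per(f)\cap\Krad\subseteq K(\UU_n)^{\ab}
$$
for some $n$. This set is finite by Lemma~\ref{lem:FP}.

\subsection{Proof of Corollary~\ref{cor:unicritical}}
Under our assumptions $X^p+c$ is not special. If $c$ is $p$-integral, then
Theorem~\ref{thm:frob} applies directly. Otherwise, working at the place
$p$, a fixed point $\beta$ has $|\beta|=|c|^{1/p}$, and $X^p+c$ is
conjugate to
$$
f(X)=(X+\beta)^p-\beta^p=\prod_{\zeta\in\UU_p}\bigl(X-(\zeta-1)\beta\bigr).
$$
Any two roots of $f$ are at distance $R=|c|^{1/p}p^{-1/(p-1)}$.

If $R<1$, then $f$ reduces to $X^p$ and Theorem~\ref{thm:frob} applies. If
$R>1$, then $f$ has bad reduction and its roots lie in $p$ different discs
of level $1$. So $\delta(D)=1$ for all $D$, and
Theorem~\ref{thm:preper}~(ii) applies. Finally, $R=1$ forces $p=2$ and
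$|c|=4$. Since $4c$ is not an odd integer, an odd prime then divides the
denominator of $c$. At that prime $|2\beta|>1$, so $f=X^2+2\beta X$ has
bad reduction and Theorem~\ref{thm:preper}~(ii) applies again.

\section{Comments}

We have not settled Question~\ref{q:main} in full. Its first part remains
open for monic polynomials with algebraic integer coefficients, for which
we only have Theorem~\ref{thm:frob}. Its second part also remains open
when every place of bad reduction is of bounded type, as happens in degree
$2$. Indeed, Lemma~\ref{lem:bounded} controls the points of $\cK$, whereas
the conjugates of a point of small positive height need not lie in $\cK$.

We do not know whether the condition $p>d$ in
Theorem~\ref{thm:preper}~(ii) can be removed for the unbounded type. If
$p\le d$, the prime $r$ in the proof of Theorem~\ref{thm:gap} may equal
$p$. After all $p$-power roots of all elements of $K$ are adjoined, an
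inertia element of order $p$ can have arbitrarily many conjugates.

Some restriction on the nesting of radicals is necessary. If $d\le4$, all
iterated preimages of the fixed points of $f$ are solvable over $K$, so
$\Krad$ cannot be replaced by the maximal solvable extension of $K$. It
would be interesting to decide whether Theorem~\ref{thm:preper} holds for
radicals nested to any bounded depth.

\end{document}
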